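\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Markov approximation up to the critical continuity rate]{Markov approximation of chains of infinite order up to the critical continuity rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chains of infinite order, canonical Markov approximation, $\bar d$-distance, Bernoulli property, transport inequality}

\begin{abstract}
We find the critical continuity rate for the $\bar d$-convergence of canonical Markov approximations. For a weakly non-null kernel, let $\chi_n$ be the largest Chernoff information between the transition laws of two pasts sharing their last $n$ symbols. If $\limsup n\chi_n<1$, the approximations converge at polynomial speed, and the chain is Bernoulli and exponentially concentrated. The constant $1$ is optimal. For strictly positive kernels, the result covers logarithmic variations up to $c/\sqrt n$ with $c<2\sqrt2$, a range in which the Bernoulli property was open for every $c>0$. It extends to a class of discontinuous kernels.
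\end{abstract}

\maketitle

\section{{\bf INTRODUCTION}}

A chain of infinite order draws each symbol from a law that may depend on everything drawn before. Forgetting all but the last $k$ symbols produces its canonical $k$-steps Markov approximation. This article determines the continuity rate at which these approximations stop converging in the $\bar d$-distance, and bounds the error all the way up to that rate.

\medskip

The question matters in two fields. In ergodic theory, a mixing process is the $\bar d$-limit of its canonical approximations exactly when it is isomorphic to a Bernoulli shift \cite{Or,Sh}. In statistics, a bound on the distance lets one carry estimation results over from Markov chains to chains of infinite order \cite{CT}.

\medskip

Earlier results are of two kinds. Those of the first kind couple chains one symbol at a time. They give explicit bounds when the continuity rate is summable \cite{BFG,FG}, and Gaussian concentration is known in that regime \cite{CGT}. Gallo, Lerasle and Takahashi \cite{GLT} used coupling from the past to reach null transitions, discontinuities and some non-summable rates. For continuous kernels they work under the condition of \cite{CFF}, which allows rates of order $1/n$ and no slower power.

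Results of the second kind exploit the squares of the variations, following \cite{JO}. Let $r_n$ be the $n$-th variation of the logarithm of a strictly positive kernel. Johansson, \"Oberg and Pollicott \cite{JOP} (see also \cite{Hu}) proved the Bernoulli property when $r_n=o(n^{-1/2})$. The exponent $1/2$ cannot be lowered, by the examples of \cite{BHS}. It is asked in \cite{JOP} whether there is a sharp constant $c$ such that $r_n\le c/\sqrt n$ gives uniqueness and the Bernoulli property. Berger, Conache, Johansson and \"Oberg \cite{BCJO} obtained uniqueness for $c<2$, and noted in their Remark 3 that their method does not give the Bernoulli property. We know of no published result giving that property, or the convergence of Markov approximations, for any $c>0$.

\medskip

We measure continuity by the Chernoff information $\chi_n$, which puts both kinds of results on one scale. Theorem \ref{th:main} gives $\bar d$-convergence at polynomial speed, the Bernoulli property and exponential concentration when $\limsup n\chi_n<1$. Theorem \ref{th:sharp} shows that convergence and the Bernoulli property can fail when $n\chi_n\to1$. For strictly positive kernels we reach every $c<2\sqrt2$, so all the measures in the uniqueness theorem of \cite{BCJO} are Bernoulli. Theorem \ref{th:local} treats the uniformly locally continuous kernels considered in \cite{GLT}.

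\medskip

The proof starts from the coupling by geometrically growing blocks of \cite{JOP,BCJO}. At the critical rate, the blocks on which this coupling fails can fill a positive fraction of the time, which is why it does not show that the $\bar d$-distance vanishes. The new step is to couple these blocks again. Conditioning on failure costs very little relative entropy, so we estimate the transport cost between \emph{all} laws of small entropy relative to the kernel. This cost turns out to be bounded by a fraction of itself. Improving a partial matching by iteration recalls the nesting arguments used for loosely Bernoulli processes \cite{ORW}, and the passage from transport to concentration is Marton's \cite{Ma}.

\medskip

Section \ref{sec:not} fixes the notation, and Section \ref{sec:coup} describes the coupling. The results are stated in Section \ref{sec:res} and proved in Section \ref{sec:proofs}. Two estimates on the Chernoff information are collected in the Appendix.

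\section{{\bf NOTATION, DEFINITIONS AND BACKGROUND}}\label{sec:not}

\subsection{Notation}
The alphabet $A$ is finite. A \emph{past} is a sequence $x=\ldots x_{-2}x_{-1}$ of symbols, and $xw$ is the past obtained by appending the word $w$ to $x$. We write $x\sim_n y$ when the last $n$ symbols of $x$ and $y$ coincide; $x\sim_0y$ always holds.

For probability measures $p,q$ on a finite set, $\omega(p,q):=\sum_a\min\{p(a),q(a)\}$ is their \emph{overlap}, and $D(p|q):=\sum_ap(a)\log(p(a)/q(a))$. Pinsker's inequality implies $1-\omega(p,q)\le\sqrt{D(p|q)}$. The \emph{Chernoff information} \cite{Che} is
\begin{equation}\label{eq:ch}
\Ch(p,q):=-\min_{0\le\lambda\le1}f(\lambda),\qquad
f(\lambda):=\log\sum_{a:\,p(a)q(a)>0}p(a)^\lambda q(a)^{1-\lambda}.
\end{equation}
The function $f$ is convex and non-positive on $[0,1]$.

\subsection{Kernels, chains and couplings}
A \emph{kernel} $P$ assigns measurably to each past $x$ a probability $P(\cdot|x)$ on $A$. We denote by $P^x_n$ the law of the $n$ symbols that it generates after $x$. A stationary chain $\X=(X_t)_{t\in\mathbb Z}$ is \emph{compatible} with $P$ if $P$ is a version of the conditional law of $X_0$ given $X_{-\infty}^{-1}$. We write $\mu_n$ for the law of $X_0^{n-1}$ and $H(\X)$ for the entropy rate, and we set
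\[
I_k:=I(X_{-\infty}^{-1};X_0^{k-1})=H(X_0^{k-1})-kH(\X).
\]
Note that $I_k=o(k)$.

\begin{defi}
The canonical $k$-steps Markov approximation $\X^{[k]}$ is the stationary Markov chain of order $k$ whose blocks of length $k+1$ have law $\mu_{k+1}$.
\end{defi}

\begin{defi}
For stationary chains $\X$ and $\Y$, $\bar d(\X,\Y)$ is the infimum of $\P(X_0\ne Y_0)$ over their stationary couplings.
\end{defi}

For laws $Q,Q'$ on $A^n$, let $W(Q,Q')$ be the smallest expected number of disagreeing coordinates in a coupling of $Q$ and $Q'$. This is a jointly convex metric. Two laws on $A^{Jm}$ can be coupled one block of length $m$ at a time. At step $j$ one couples optimally the conditional laws $Q_j,Q'_j$ of the two $j$-th blocks given their predecessors. This gives
\begin{equation}\label{eq:seq}
W(Q,Q')\le\sum_{j=1}^J\E\,W(Q_j,Q'_j).
\end{equation}
We use two classical facts \cite{Or,Sh}.
\begin{enumerate}
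\item[(F1)] If $\nu_n$ is the law of $Y_0^{n-1}$, then $\bar d(\X,\Y)=\lim_nW(\mu_n,\nu_n)/n$.
\item[(F2)] If $\E\,W\big(\mathrm{Law}(X_0^{n-1}|X_{-\infty}^{-1}),\mu_n\big)=o(n)$, then $\X$ is very weak Bernoulli, hence \emph{Bernoulli}, that is, isomorphic to an i.i.d. process.
\end{enumerate}

\subsection{Continuity rates}
\begin{defi}
The Chernoff continuity rate of $P$ is the non-increasing sequence
\[
\chi_n:=\sup_{x\sim_ny}\Ch\big(P(\cdot|x),P(\cdot|y)\big),\qquad n\ge0.
\]
\end{defi}

The two usual coefficients are
\[
\alpha_n:=\min_{w\in A^n}\sum_{a}\inf_xP(a|xw),\qquad
r_n:=\sup_{x\sim_ny}\max_a\log\frac{P(a|x)}{P(a|y)},
\]
the second being defined for strictly positive kernels. The kernel is \emph{weakly non-null} if $\alpha_0>0$. We have
\begin{equation}\label{eq:compare}
\chi_n\le-\log\alpha_n\qquad\text{and}\qquad\chi_n\le r_n^2/8 .
\end{equation}
The first bound holds because $p^\lambda q^{1-\lambda}\ge\min\{p,q\}$. For the second, $f''(\lambda)$ is the variance of $\log(p/q)$ under the law proportional to $p^\lambda q^{1-\lambda}$. Hence $f''\le r_n^2$, while $f(0)=f(1)=0$, so that $f\ge-r_n^2/8$. In particular, weak non-nullness implies $\chi_0<\infty$.

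\section{{\bf CONSTRUCTION OF THE COUPLING}}\label{sec:coup}

The quantity to be bounded is
\[
\Phi(n,h):=\sup\big\{W(Q,Q'):\ D(Q|P_n^x)+D(Q'|P_n^y)\le h\big\},\qquad n\ge1,\ h\ge0,
\]
where the supremum is over all pasts $x,y$ and all laws $Q,Q'$ on $A^n$.

Fix an integer $K\ge2$. Put $n_0:=0$, $n_i:=K^{i-1}$ for $i\ge1$, and $\ell_i:=n_{i+1}-n_i$. The \emph{block overlaps} of $P$ are
\[
s_i:=\inf_{x\sim_{n_i}y}\omega\big(P^x_{\ell_i},P^y_{\ell_i}\big),\qquad i\ge0.
\]
Assume that they are positive. Choose numbers $\sigma_i\in(0,1)$ with $\sigma_i\le s_i$, and let $h_i:=-2\log(1-\sigma_i)$. Whenever $x\sim_{n_i}y$, there are laws $\nu,R,R'$ on $A^{\ell_i}$ such that
\begin{equation}\label{eq:split}
P^x_{\ell_i}=\sigma_i\nu+(1-\sigma_i)R,\qquad P^y_{\ell_i}=\sigma_i\nu+(1-\sigma_i)R'.
\end{equation}
Indeed, one can take $\nu$ proportional to $\min\{P^x_{\ell_i},P^y_{\ell_i}\}$.

Given two pasts and a horizon $m$, we extend both pasts by $m$ symbols through successive \emph{attempts}. Each attempt starts at stage $0$. At stage $i$ the two current pasts share their last $n_i$ symbols. We apply \eqref{eq:split} to them and toss a fresh coin with success probability $\sigma_i$.
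\begin{itemize}
\item On success, one word of law $\nu$ is appended to both pasts, and the attempt moves on to stage $i+1$.
\item On failure, the two appended words are drawn from a $W$-optimal coupling of $R$ and $R'$, and a new attempt begins. The sites just filled form a \emph{failed block} $F$, of stage $i(F):=i$.
\end{itemize}
A block that would cross the horizon is cut there, and $\nu,R,R'$ are replaced by their marginals. Let $N_m$ be the number of attempts. This number and the positions and stages of the failed blocks depend only on the coins, so their law does not depend on the initial pasts.

\begin{lemma}\label{lem:restart}
With sums running over the failed blocks,
\[
\Phi(m,0)\le\E\sum_F\Phi\big(|F|,h_{i(F)}\big)\qquad\text{and}\qquad
\sum_F|F|\le\Big(1-\frac1K\Big)m+N_m .
\]
\end{lemma}

\noindent The proof is in Section \ref{ss:restart}.

\section{{\bf STATEMENTS OF THE RESULTS}}\label{sec:res}

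\subsection{A key lemma}
A \emph{modulus} is a continuous, concave, non-decreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. We say that $P$ satisfies the \emph{transport inequality} with modulus $\psi$ if
\begin{equation}\label{eq:T}
\Phi(n,h)\le n\,\psi\Big(\frac{1+h}n\Big)\qquad\text{for all }n\ge1,\ h\ge0.
\end{equation}
The next lemma assumes neither continuity nor positivity.

\begin{lemma}\label{lem:key}
Let $K\ge2$ be an integer.
\begin{enumerate}[(i)]
\item If $\sum_{i\ge0}K^is_0s_1\cdots s_i=\infty$, then \eqref{eq:T} holds for some modulus $\psi$.
\item If all $s_i$ are positive and $s_i\ge s>1/K$ for all large $i$, then \eqref{eq:T} holds with $\psi(u)=Cu^\theta$, where $C<\infty$ and $\theta\in(0,1)$. The exponent depends only on $K$ and $s$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:cons}
Assume \eqref{eq:T}, and let $\X$ be a stationary chain compatible with $P$.
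\begin{enumerate}[(i)]
\item $\X$ is Bernoulli.
\item For every $k\ge1$, $\ \bar d(\X,\X^{[k]})\le\psi\big((1+2I_k)/k\big)$, and this bound tends to $0$.
\item If $G:A^n\to\mathbb R$ changes by at most $1$ when one coordinate is changed, then for all $t>0$,
\[
\P\Big(G(X_0^{n-1})>\E\,G(X_0^{n-1})+n\,\psi\big(\tfrac{1+t}n\big)\Big)\le e^{-t}.
\]
\item If $\Y$ is a stationary chain compatible with a kernel $P'$, and
\[
\delta:=\E\,D\big(P'(\cdot|Y_{-\infty}^{-1})\,\big|\,P(\cdot|Y_{-\infty}^{-1})\big)<\infty,
\]
then $\bar d(\X,\Y)\le\psi(\delta)$. In particular, $\X$ is the only stationary chain compatible with $P$.
\end{enumerate}
\end{prop}

\begin{obs}
Coupling one symbol at a time gives $s_i\ge\prod_{n_i\le j<n_{i+1}}\alpha_j$. By Cauchy condensation, Lemma \ref{lem:key}(i) therefore covers the condition $\sum_n\prod_{j<n}\alpha_j=\infty$ of \cite{CFF,GLT}.
\end{obs}

\subsection{Kernels below the critical rate}
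Under the hypotheses of the next theorem, $\chi_n\to0$. The kernel is then continuous, and a compatible stationary chain $\X$ exists \cite{Ke}.

\begin{theo}\label{th:main}
Assume that $\chi_0<\infty$.
\begin{enumerate}[(i)]
\item If
\[
\liminf_{n\to\infty}\frac1{\log n}\sum_{j<n}\chi_j<1,
\]
then $P$ satisfies a transport inequality. In particular, $\X$ is Bernoulli and $\bar d(\X,\X^{[k]})\to0$.
\item If $\limsup_nn\chi_n<1$, then one can take $\psi(u)=Cu^\theta$ with $\theta>0$, and there is $C'<\infty$ such that
\[
\bar d(\X,\X^{[k]})\le C'\Big(\frac{\log k}k\Big)^{\theta}\qquad\text{for all }k\ge2.
\]
\end{enumerate}
\end{theo}

Together with \eqref{eq:compare}, this gives the following.

\begin{coro}\label{cor:pos}
Let $P$ be strictly positive and continuous. Conclusion (i) of Theorem \ref{th:main} holds if $\liminf_n(\log n)^{-1}\sum_{j<n}r_j^2<8$. Conclusion (ii) holds if $\limsup_n\sqrt n\,r_n<2\sqrt2$.
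\end{coro}

\paragraph{{\bf Binary autoregressive chains}}
Let $A=\{-1,1\}$ and $P(a|x)=e^{aS(x)}/(2\cosh S(x))$, where $S(x)=\beta_0+\sum_{j\ge1}\beta_jx_{-j}$ and $(\beta_j)$ is summable. In \eqref{eq:ch} we have $f''\le(S(x)-S(y))^2$, so $\chi_n\le\frac12(\sum_{j>n}|\beta_j|)^2$. Theorem \ref{th:main}(ii) thus applies as soon as
\[
\limsup_n\sqrt n\sum_{j>n}|\beta_j|<\sqrt2,
\]
whatever the signs of the coefficients and the size of their sum.

\subsection{Optimality of the threshold}

\begin{theo}\label{th:sharp}
Let $(c_n)_{n\ge0}$ be a non-increasing sequence of positive numbers tending to $0$. There is a continuous, weakly non-null kernel on three symbols with $\chi_n=c_n$ for all $n$ and the following properties.
\begin{enumerate}[(i)]
\item If $\sum_n\exp(-\sum_{j<n}c_j)<\infty$, then some ergodic compatible chain $\X$ is not Bernoulli and satisfies $\inf_k\bar d(\X,\X^{[k]})>0$.
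\item If $c_n=\gamma/(n+1)$ with $0<\gamma<1$, then \eqref{eq:T} cannot hold with $\psi(u)=Cu^\theta$ and $\theta>1-\gamma$.
\end{enumerate}
\end{theo}

Part (i) applies to $c_n=\frac1{n+3}+\frac2{(n+3)\log(n+3)}$, for which $nc_n\to1$. So neither strict inequality in Theorem \ref{th:main} can be relaxed. Part (ii) shows that the exponent of the modulus has to vanish as the threshold is approached.

\begin{obs}
These kernels have null transitions. We do not know whether $2\sqrt2$ is the best constant within the smaller class of strictly positive kernels, and we do not determine the best exponent $\theta$.
\end{obs}

\subsection{Discontinuous kernels}
Suppose that some symbol $a_*$ satisfies $p_*:=\inf_xP(a_*|x)>0$. We now count the agreement of two pasts only from an occurrence of $a_*$ backwards:
\[
\chi^*_n:=\sup\big\{\Ch\big(P(\cdot|xa_*v),P(\cdot|ya_*v)\big):\ x\sim_ny,\ v\text{ a finite word}\big\}.
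\]
The word $v$ may be empty. This rate says nothing about continuity at pasts in which $a_*$ never occurs. It is the Chernoff version of the uniform local continuity rate in \cite[Appendix A]{GLT}.

\begin{theo}\label{th:local}
If $p_*>0$, both parts of Theorem \ref{th:main} hold with $\chi_n^*$ in place of $\chi_n$, for any stationary chain $\X$ compatible with $P$.
\end{theo}

\section{{\bf PROOFS OF THE RESULTS}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:restart}}\label{ss:restart}
By \eqref{eq:split}, given all earlier coins and symbols, the next block on each side has the law prescribed by $P$. The construction is therefore a coupling of $P^x_m$ and $P^y_m$, where $x,y$ are the initial pasts.

Disagreements occur only in failed blocks. At stage $i$, the densities of $R$ and $R'$ with respect to the two laws on the left of \eqref{eq:split} are at most $1/(1-\sigma_i)$, and the same holds for their marginals. Each of the two relative entropies is thus at most $h_i/2$. Given the preceding history and the failure, the expected number of disagreements in $F$ is at most $\Phi(|F|,h_i)$. This proves the first inequality.

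A failed block of stage $0$ has length $1$. One of stage $i\ge1$ has length at most $(K-1)K^{i-1}$, and it follows $K^{i-1}$ matched sites of the same attempt. It therefore takes up at most a fraction $1-1/K$ of that attempt. This proves the second inequality. \qed

\subsection{Proof of Lemma \ref{lem:key}}
Lemma \ref{lem:restart} bounds $\Phi(m,0)$ by values of $\Phi$ at positive entropy. We first prove a bound in the opposite direction, and then combine the two.

\subsubsection{Technical lemmas}

\begin{lemma}\label{lem:blocks}
Let $m\ge1$, and let $g$ be concave and non-decreasing, with $W(Q,P^x_m)\le g(D(Q|P_m^x))$ for all $x$ and all $Q$ of finite relative entropy. If $(1+h)/n\le\eps/m$, then
\[
\frac{\Phi(n,h)}n\le(1+\eps)\,\frac{\Phi(m,0)+2g(\eps)}m .
\]
\end{lemma}

\begin{proof}
Let $J:=\lceil n/m\rceil$. The hypothesis gives $Jm\le(1+\eps)n$ and $h/J\le\eps$. Take $x,y,Q,Q'$ as in the definition of $\Phi(n,h)$. Extend $Q$ and $Q'$ to length $Jm$ by drawing the additional symbols from $P$, with the pasts $x$ and $y$ respectively. This leaves the relative entropies unchanged and does not decrease $W$.

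In \eqref{eq:seq}, let $P_j$ and $P'_j$ be the laws that $P$ assigns to the $j$-th block after the two current pasts. Then
\[
W(Q_j,Q_j')\le g\big(D(Q_j|P_j)\big)+\Phi(m,0)+g\big(D(Q'_j|P'_j)\big).
\]
By the chain rule, the expectations of these $2J$ relative entropies add up to at most $h$. Jensen's inequality gives $W(Q,Q')\le J\,(\Phi(m,0)+2g(\eps))$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\Phi(m,h)\le B(1+h)$ for all $h\ge0$, then Lemma \ref{lem:blocks} applies with $g(t)=B(t+4t^{1/4})$.
\end{lemma}

\begin{proof}
Write $p:=P^x_m$, $t:=D(Q|p)$ and $\tau:=1-\omega(Q,p)\le\sqrt t$. We may assume $\tau>0$. Let $R:=(Q-p)^+/\tau$ and $R':=(p-Q)^+/\tau$. Leaving the common mass of $Q$ and $p$ in place, we get
\[
W(Q,p)\le\tau W(R,R')\le B\tau\big(1+D(R|p)+D(R'|p)\big).
\]
Since $\tau R'\le p$, we have $D(R'|p)\le\log(1/\tau)$. Since $\tau R\le Q$ and $R$ is carried by $\{Q>p\}$,
\[
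\tau D(R|p)-\tau\log\frac1\tau\le\sum_{Q>p}Q\log\frac Qp=t+\sum_{Q<p}Q\log\frac pQ\le t+\tau .
\]
Hence $W(Q,p)\le B\big(t+2\tau+2\tau\log(1/\tau)\big)$. As $\log(1/\tau)\le2(\tau^{-1/2}-1)$, this is at most $B(t+4\sqrt\tau)\le B(t+4t^{1/4})$.
\end{proof}

\subsubsection{Proof of (i)}
For $u>0$, let $\Delta(u):=\sup\{\Phi(n,h)/n:(1+h)/n\le u\}$. This is a non-decreasing function with values in $[0,1]$. Because $\Phi(n,h)\le n$, we have for all $n,h,u$
\begin{equation}\label{eq:linear}
\Phi(n,h)\le n\Delta(u)+\frac{1+h}u .
\end{equation}
It suffices to prove that $\Delta(0+)=0$, since $\psi(v):=\inf_{u>0}\{\Delta(u)+v/u\}$ is then a modulus satisfying \eqref{eq:T}.

By Pinsker's inequality, Lemma \ref{lem:blocks} applies with $g(t)=m\sqrt t$. Letting $\eps\to0$ in it gives
\begin{equation}\label{eq:back}
\Delta(0+)\le\Phi(m,0)/m\qquad\text{for every }m.
\end{equation}

Run the coupling of Section \ref{sec:coup} with $\sigma_i:=(1-2^{-i-1})s_i$. Then $\sum_iK^i\sigma_0\cdots\sigma_i=\infty$ and $1+h_i\le2i+3$. Without a horizon, the lengths of the attempts are i.i.d., possibly infinite, and each is at least $K^{i+1}$ with probability $\sigma_0\cdots\sigma_i$. Their mean is infinite, so $\E N_m=o(m)$ by the elementary renewal theorem.

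A failed block of stage $i\ge1$ follows at least $2^{i-1}$ matched sites of its own attempt. Hence, for every $i_0\ge0$,
\[
\sum_F(1+h_{i(F)})\le(2i_0+3)N_m+m\sup_{i>i_0}\frac{2i+3}{2^{i-1}},
\]
and the expectation of the left-hand side is $o(m)$. Lemma \ref{lem:restart} and \eqref{eq:linear} now give, for every fixed $u>0$,
\[
\Phi(m,0)\le\Big(1-\frac1K\Big)\Delta(u)\,m+o(m).
\]
Combine this with \eqref{eq:back}, and let $m\to\infty$ and then $u\to0$. We obtain $\Delta(0+)\le(1-1/K)\Delta(0+)$, so $\Delta(0+)=0$. \qed

\subsubsection{Proof of (ii)}
We may assume $s<1$. Run the coupling with $\sigma_i:=\min\{s_i,s\}$. Then $\sigma_i=s$ for all $i$ from some $i_0$ on, and $h_i\le h_*:=-2\log(1-s)$ for all $i$. Fix $\eta\in(0,1)$ with $sK^{1-\eta}>1$.

\smallskip\noindent\emph{Sizes of the failed blocks.}
Let $K^{j-1}<m\le K^j$. An attempt that passes stages $0,\ldots,j$ reaches the horizon, so
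\[
\E N_m\le(\sigma_0\cdots\sigma_j)^{-1}=O(s^{-j})=o(m^{1-\eta}).
\]
Whether an attempt begins before the horizon depends only on the earlier attempts. The expected number of failed blocks of stage $i$ is therefore at most $\sigma_0\cdots\sigma_{i-1}\E N_m$. These blocks have length at most $K^i$, and there are none with $i>j$. Thus
\[
\E\sum_F|F|^{1-\eta}\le\sum_{i=0}^j\frac{K^{i(1-\eta)}}{\sigma_i\cdots\sigma_j}
\le O(s^{-j})+\frac{K^{j(1-\eta)}}s\sum_{d\ge0}(sK^{1-\eta})^{-d},
\]
where $O(s^{-j})$ accounts for the terms with $i<i_0$. Using also Lemma \ref{lem:restart}, we find an integer $m_0$ and a constant $C_1=C_1(K,s,\eta)$ such that, for $m\ge m_0$,
\begin{equation}\label{eq:moments}
\E\sum_F|F|\le\Big(1-\frac1{2K}\Big)m,\qquad\E\sum_F|F|^{1-\eta}\le C_1m^{1-\eta}.
\end{equation}

\smallskip\noindent\emph{Choice of the exponent.}
Choose $\eps\in(0,1)$ such that
\[
\rho:=(1+\eps)\Big(1-\frac1{4K}+10\eps^{1/4}\Big)<1 .
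\]
Then choose $\theta\in(0,\eta)$ so small that
\[
\rho\,(2/\eps)^\theta\le1\qquad\text{and}\qquad
(1+h_*)^\theta\Big(1-\frac1{2K}\Big)^{1-\theta/\eta}C_1^{\theta/\eta}\le1-\frac1{4K}.
\]
These choices involve only $K$ and $s$. By \eqref{eq:moments} and H\"older's inequality,
\begin{equation}\label{eq:holder}
(1+h_*)^\theta\;\E\sum_F|F|^{1-\theta}\le\Big(1-\frac1{4K}\Big)m^{1-\theta}\qquad\text{for }m\ge m_0.
\end{equation}

\smallskip\noindent\emph{Induction.}
Put $C:=(m_0/\eps)^\theta$. We show by strong induction on $n$ that
\begin{equation}\label{eq:ind}
\Phi(n,h)\le Cn^{1-\theta}(1+h)^\theta\qquad\text{for all }h\ge0.
\end{equation}
Let $u:=(1+h)/n$. If $u>\eps/m_0$, which is always so for $n=1$, then \eqref{eq:ind} follows from $\Phi(n,h)\le n$.

Otherwise let $m:=\lfloor\eps/u\rfloor$. Then $m_0\le m<n$ and $m\ge\eps/(2u)$, and \eqref{eq:ind} is available for all lengths up to $m$. Lemma \ref{lem:restart} and \eqref{eq:holder} give
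\[
\Phi(m,0)\le\Big(1-\frac1{4K}\Big)Cm^{1-\theta}.
\]
Lemma \ref{lem:small} applies with $B=Cm^{1-\theta}$, and then $2g(\eps)\le10\eps^{1/4}Cm^{1-\theta}$. By Lemma \ref{lem:blocks},
\[
\frac{\Phi(n,h)}n\le\rho\,Cm^{-\theta}\le\rho\,(2/\eps)^\theta\,Cu^\theta\le Cu^\theta,
\]
which is \eqref{eq:ind}. \qed

\subsection{Proof of Proposition \ref{prop:cons}}
Let $\mu$ be the law of $X_{-\infty}^{-1}$, so that $\mu_n=\int P^x_n\,\mu(dx)$. We first show that, for $Q,Q'\ll\mu_n$,
\begin{equation}\label{eq:Tstat}
W(Q,Q')\le n\,\psi\Big(\frac{1+D(Q|\mu_n)+D(Q'|\mu_n)}n\Big).
\end{equation}
Multiply the joint law $\mu(dx)P^x_n(w)$ by the density $Q(w)/\mu_n(w)$, and disintegrate the result as $\pi(dx)Q^x(w)$. Then $Q=\int Q^x\,\pi(dx)$, and the chain rule gives
\[
D(Q|\mu_n)=D(\pi|\mu)+\int D(Q^x|P^x_n)\,\pi(dx)\ge\int D(Q^x|P^x_n)\,\pi(dx).
\]
Decompose $Q'$ in the same way. Inequality \eqref{eq:Tstat} follows from \eqref{eq:T}, the convexity of $W$ and the concavity of $\psi$.

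\smallskip
(i) By convexity, $W(P_n^x,\mu_n)\le\Phi(n,0)\le n\psi(1/n)=o(n)$ for every $x$. Now apply (F2).

\smallskip
(ii) Apply \eqref{eq:seq} to the first $Jk$ symbols of $\X$ and $\X^{[k]}$, with blocks of length $k$. In both processes each block has law $\mu_k$. Thus $\E D(Q_j|\mu_k)$ is the mutual information between the $j$-th block of $\X$ and its predecessors, which is at most $I_k$. In the same way,
\[
\E D(Q'_j|\mu_k)\le H(X_0^{k-1})-kH(\X^{[k]})\le I_k,
\]
because $H(\X^{[k]})=H(X_k|X_0^{k-1})\ge H(\X)$. By \eqref{eq:Tstat} and Jensen's inequality, $\E W(Q_j,Q_j')\le k\,\psi((1+2I_k)/k)$ for every $j$. Sum over $j$ and use (F1).

\smallskip
(iii) Suppose that the event has probability larger than $e^{-t}$, and let $Q$ be $\mu_n$ conditioned on it. Then $D(Q|\mu_n)<t$, whereas
\[
W(Q,\mu_n)\ge\int G\,dQ-\int G\,d\mu_n>n\,\psi\big((1+t)/n\big).
\]
This contradicts \eqref{eq:Tstat}.

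\smallskip
(iv) Let $y$ have the law of $Y_{-\infty}^{-1}$, and let $Q^y$ be the law of the $n$ symbols generated by $P'$ after $y$. By the chain rule and stationarity, $\E D(Q^y|P_n^y)=n\delta$. Convexity, \eqref{eq:T} and Jensen's inequality give $W(\mu_n,\E Q^y)\le n\psi(\delta+1/n)$. Now use (F1). \qed

\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}
Let $\gamma<1$ be strictly larger than the $\liminf$ in (i), or than the $\limsup$ in (ii). Choose $\eps\in(0,1/2)$ with $\gamma':=(1+3\eps)\gamma<1$. If $x\sim_ny$, then $\Ch(P(\cdot|xw),P(\cdot|yw))\le\chi_{n+|w|}\le\chi_0$ for every word $w$. Lemma \ref{lem:overlap} therefore provides $\kappa>0$, \emph{independent of $K$}, such that
\begin{equation}\label{eq:si}
s_i\ge\kappa\exp\Big(-(1+3\eps)\sum_{n_i\le j<n_{i+1}}\chi_j\Big)\qquad\text{for all }i\ge0.
\end{equation}
Choose $K\ge2$ so large that $s:=\kappa K^{-\gamma'}>1/K$.

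(i) The partial sums of $(\chi_j)$ are non-decreasing, and $\log K^{i+1}/\log K^i\to1$. Hence $\sum_{j<K^i}\chi_j\le\gamma\,i\log K$ for infinitely many $i$. For these $i$, \eqref{eq:si} gives $K^is_0\cdots s_i\ge\kappa(Ks)^i\ge\kappa$. So Lemma \ref{lem:key}(i) and Proposition \ref{prop:cons} apply.

(ii) For large $i$ the sum in \eqref{eq:si} is at most $\gamma\log K$, so $s_i\ge s$ and Lemma \ref{lem:key}(ii) applies. By Lemma \ref{lem:info}, $I_k\le8|A|\sum_{j<k}\chi_j=O(\log k)$. Proposition \ref{prop:cons}(ii) gives the stated bound. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
Let $A=\{-1,0,1\}$ and $\tau(x):=\inf\{j\ge1:x_{-j}\ne0\}$. If $\tau(x)=\infty$, set $P(0|x):=1$. If $\tau(x)=\tau<\infty$, set
\[
P(0|x):=e^{-c_{\tau-1}},\qquad P\big((-1)^\tau x_{-\tau}\,\big|\,x\big):=1-e^{-c_{\tau-1}}.
\]
This kernel is weakly non-null. If $x\sim_ny$, either the two transition laws coincide, or $\tau(x),\tau(y)>n$ and both laws give mass at least $e^{-c_n}$ to $0$. So $P$ is continuous and $\chi_n\le c_n$. Taking $\tau(x)=n+1$ and $\tau(y)=\infty$ shows that $\chi_n=c_n$. After a non-zero symbol, the non-zero symbols form a renewal process whose gaps $T$ satisfy $\P(T>n)=\exp(-\sum_{j<n}c_j)$.

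\smallskip
(i) Here $\E T<\infty$. Let $(\xi_t)$ be the stationary $\{0,1\}$-valued renewal process with these gaps, and let $\zeta$ be an independent uniform sign. Put $Z_t:=(-1)^t\zeta$ and $X_t:=Z_t\xi_t$. The chain $\X$ is stationary and compatible with $P$. It is ergodic, being a function of the irreducible, positive recurrent Markov chain formed by $Z_t$ and the time elapsed since the last renewal. The periodic process $(Z_t)$ is a factor of $\X$, so $\X$ is not Bernoulli.

The Markov chain $\Y:=\X^{[k]}$ is irreducible on the words of positive probability, because $\X$ is ergodic. It is aperiodic, because the word $0^{k+1}$ has positive probability. Hence it is mixing, and $n^{-1}\sum_{t<n}(-1)^tY_t\to0$ in $L^2$. In any stationary coupling of $\X$ and $\Y$,
\[
\E[Z_0Y_0]=\E\Big[\zeta\cdot\frac1n\sum_{t<n}(-1)^tY_t\Big]\qquad\text{for every }n,
\]
so $\E[Z_0Y_0]=0$. On the other hand, $\E[Z_0X_0]=1/\E T$. Therefore $2\P(X_0\ne Y_0)\ge1/\E T$, and $\bar d(\X,\X^{[k]})\ge1/(2\E T)$ for all $k$.

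\smallskip
(ii) Take $\tau(x)=1$ and $\tau(y)=\infty$. Then $P^y_n$ is the point mass at $0^n$, so $W(P^x_n,P^y_n)$ is the expected number $U_n$ of renewals in $n$ steps. Wald's identity, applied to the gaps truncated at $n$, gives $(U_n+1)\,\E\min\{T,n\}\ge n$. Since $\E\min\{T,n\}=O(n^{1-\gamma})$, we get $\liminf_nn^{-\gamma}\Phi(n,0)>0$. This excludes $\theta>1-\gamma$. \qed

\subsection{Proof of Theorem \ref{th:local}}
Any two transition laws have Chernoff information at most $b:=\log(1/p_*)$. Fix $n\ge0$. Set $c_j:=\chi^*_{n+j}$ for $j\ge0$ and $c_j:=b$ for $j<0$. This sequence is non-increasing.

Let $Z_0,Z_1,\ldots$ be random symbols, each equal to $a_*$ with conditional probability at least $p_*$ given its predecessors. Let $L_t$ be the last index $j<t$ with $Z_j=a_*$, and put $L_t:=-1$ if there is none. By the definition of $\chi^*$,
\[
\sup_{x\sim_ny}\Ch\big(P(\cdot|xZ_0^{t-1}),P(\cdot|yZ_0^{t-1})\big)\le c_{L_t}
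=c_t+\sum_{j\ge0}\mathbf 1\{t-L_t>j\}\,(c_{t-j-1}-c_{t-j}).
\]
We have $\P(t-L_t>j)\le(1-p_*)^j$. For fixed $j$, the differences $c_{t-j-1}-c_{t-j}$ sum over $t$ to at most $b$. Hence, for every $\ell$,
\begin{equation}\label{eq:local}
\E\sum_{t<\ell}c_{L_t}\le\sum_{t<\ell}\chi^*_{n+t}+\frac b{p_*}.
\end{equation}

The word given by Lemma \ref{lem:overlap} satisfies the assumption on $(Z_t)$. So \eqref{eq:si} holds with $\chi^*$ in place of $\chi$ and with a smaller $\kappa$, still independent of $K$. The chain $\X$ also satisfies the assumption, so \eqref{eq:local} with $n=0$ and Lemma \ref{lem:info} give
\[
I_k\le8|A|\Big(\sum_{j<k}\chi_j^*+\frac b{p_*}\Big).
\]
The rest of Section \ref{ss:main} applies unchanged. \qed

\appendix
\section{Two estimates on the Chernoff information}

The first estimate adapts the tilting argument of \cite{Che,SGB} to dependent symbols, by choosing the tilt anew at each step.

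\begin{lemma}\label{lem:overlap}
Let $b<\infty$, $\eps\in(0,1/2)$ and $\kappa:=\exp(-4e^{2b}/\eps^3)$. Let $x,y$ be pasts such that $c(w):=\Ch(P(\cdot|xw),P(\cdot|yw))\le b$ for every word $w$. Then there are random symbols $Z_0,Z_1,\ldots$ with
\[
\P(Z_t=a\,|\,Z_0^{t-1}=w)\ge\min\{P(a|xw),P(a|yw)\}
\]
such that, for every $\ell\ge1$,
\[
\omega(P^x_\ell,P^y_\ell)\ge\kappa\,e^{-(1+3\eps)S},\qquad\text{where }S:=\E\sum_{t<\ell}c(Z_0^{t-1}).
\]
\end{lemma}

\begin{proof}
Fix $w$, and write $p=P(\cdot|xw)$, $q=P(\cdot|yw)$ and $c=c(w)$. The function $f$ of \eqref{eq:ch} satisfies $-c\le f\le0$ on $[0,1]$. Let $\lambda$ minimize $f$ on $[\eps,1-\eps]$. Given $Z_0^{t-1}=w$, let $Z_t$ have the law $r:=e^{-f(\lambda)}p^\lambda q^{1-\lambda}$, which dominates $\min\{p,q\}$. On the support of $r$, put $V:=\log(p/q)$. Then $\E_rV=f'(\lambda)$ and
\[
\log\frac rp=-(1-\lambda)V-f(\lambda),\qquad\log\frac rq=\lambda V-f(\lambda).
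\]

\emph{Means.} Both logarithms have $r$-mean at most $c/(1-\eps)$. This is clear if $f'(\lambda)=0$. If $f'(\lambda)>0$, then $\lambda=\eps$, and convexity gives
\[
f'(\eps)\le\frac{f(1)-f(\eps)}{1-\eps}\le\frac c{1-\eps}.
\]
The two means are then at most $c$ and $c+\eps c/(1-\eps)=c/(1-\eps)$. The case $f'(\lambda)<0$ is symmetric.

\emph{Variances.} The two numbers $\E_re^{\pm\eps(V-\E_rV)}$ are at least $1$, and their product is
\[
\exp\big(f(\lambda+\eps)+f(\lambda-\eps)-2f(\lambda)\big)\le e^{2c}.
\]
So each is at most $e^{2c}$. Since $\cosh z\ge1+z^2/2$, we get
\[
\operatorname{Var}_rV\le\frac{2(e^{2c}-1)}{\eps^2}\le\frac{4e^{2b}c}{\eps^2}.
\]
The variances of both logarithms obey the same bound.

\emph{Conclusion.} Let $R$ be the law of $Z:=Z_0^{\ell-1}$, and set
\[
\Lambda_x:=\log\frac{R(Z)}{P^x_\ell(Z)},\qquad\Lambda_y:=\log\frac{R(Z)}{P^y_\ell(Z)}.
\]
Each of these is the sum of a predictable part, at most $\sum_{t<\ell}c(Z_0^{t-1})/(1-\eps)$, and a centered martingale part of $L^2$-norm at most $2e^b\sqrt S/\eps$. Therefore
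\[
\E\max\{\Lambda_x,\Lambda_y\}\le\frac S{1-\eps}+\frac{4e^b}\eps\sqrt S\le(1+3\eps)S+\frac{4e^{2b}}{\eps^3}.
\]
Finally, $\omega(P^x_\ell,P^y_\ell)\ge\E\exp(-\max\{\Lambda_x,\Lambda_y\})$, and Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:info}
For a word $w$, let $\bar c(w):=\sup_{x,y}\Ch(P(\cdot|xw),P(\cdot|yw))$. Every stationary chain compatible with $P$ satisfies
\[
I_k\le8|A|\sum_{t<k}\E\,\bar c(X_0^{t-1}).
\]
\end{lemma}

\begin{proof}
By the chain rule, $I_k=\sum_{t<k}I(X_t;X_{-\infty}^{-1}|X_0^{t-1})$. Condition on $X_0^{t-1}=w$, and write $p_x:=P(\cdot|xw)$. For any law $r$ on $A$, the conditional mutual information is at most $\sup_xD(p_x|r)$.

Take $r$ proportional to $\bar p(a):=\sup_yp_y(a)$, and discard the symbols with $\bar p(a)=0$. Using $\log z\le z-1$ twice,
\[
D(p_x|r)=\sum_ap_x\log\frac{p_x}{\bar p}+\log\sum_a\bar p
\le\sum_a\frac{(\bar p-p_x)^2}{\bar p}\le4\sum_a\big(\sqrt{\bar p}-\sqrt{p_x}\big)^2 .
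\]
Each of the at most $|A|$ squares in the last sum is bounded by
\[
\sup_y\sum_a\big(\sqrt{p_y}-\sqrt{p_x}\big)^2\le2\big(1-e^{-\bar c(w)}\big)\le2\bar c(w).\qedhere
\]
\end{proof}

\end{document}
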